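\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Ar{\mathbb{R}}
\def\Cee{\mathbb{C}}
\def\Aff{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\scrO{\mathcal{O}}
\def\M{\mathcal{M}}
\def\tM{\widetilde{\mathcal{M}}}
\def\cA{\mathcal{A}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\Pic{\operatorname{Pic}}
\def\Ker{\operatorname{Ker}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\Spec{\operatorname{Spec}}
\def\Lie{\operatorname{Lie}}
\def\Nm{\operatorname{Nm}}
\def\Tr{\operatorname{Tr}}

\title{Conjugacy of Kostant and Steinberg Sections\\ over a General Base}
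\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $G$ be a simple and simply connected Chevalley group of rank $r$, with center $Z$, adjoint group $G_{\rm ad}$, split maximal torus $H$ and Weyl group $W$. Put $\g=\Lie G$ and $\h=\Lie H$. We let $X$ stand for either $G$ or $\g$, with $G$ acting by conjugation. If $X=G$, we work over $\Bbbk=\Zee$. If $X=\g$, we work over the ring $\Bbbk$ obtained from $\Zee$ by inverting the torsion primes of $G$: none in types $A$ and $C$; $2$ in types $B_n$ ($n\geq 3$), $D_n$ ($n\geq4$) and $G_2$; $2,3$ in types $F_4,E_6,E_7$; and $2,3,5$ in type $E_8$. The adjoint quotient morphism $\chi\colon X\to\M$ has target $\M\cong\Aff^r$, and the constructions of Kostant \cite{Kostant} and Steinberg \cite{Steinberg} give sections of it over $\Bbbk$. Two sections $\sigma,\sigma'$ defined over a $\Bbbk$-algebra $R$ are \textsl{conjugate} if $\sigma'=g\cdot\sigma$ for some morphism $g\colon\M_R\to G$.

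Friedman and Morgan \cite{FM} proved that over $\Cee$ all sections are conjugate. They deduced this from a computation of $H^0$ and $H^1$ of the sheaf $\cA$ of automorphisms of a section. Over other rings there is an obvious invariant, namely the $G(R)$-orbit of $\sigma(o)$, where $o\in\M$ is the image of $1\in G$ or of $0\in\g$. We determine when this invariant is complete. Let $C=\Gm$ if $X=G$ and $C=\mathbb{G}_a$ if $X=\g$. Let $d_X$ be the order of $Z$, with two exceptions: $d_X=1$ if $X$ is the group $SL(p)$ with $p$ prime, and $d_X=3$ if $X$ is the Lie algebra of type $G_2$.

\begin{mainA} Let $R$ be a $\Bbbk$-algebra.
\begin{enumerate}
\item[\rm (i)] If $R$ is a normal domain, the cokernel of $G(R)\to G_{\rm ad}(R)$ acts simply transitively on the set of conjugacy classes of sections over $R$. In particular, if $R$ is an algebraically closed field, all sections are conjugate.
\item[\rm (ii)] Suppose that $R$ is reduced or noetherian, with nilradical $I$. The conjugacy class of every section $\sigma$ over $R$ is determined by the $G(R)$-orbit of $\sigma(o)$ if and only if $\Pic R\to\Pic C_R$ is an isomorphism and $d_XI=I$.
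\end{enumerate}
\end{mainA}

For $X=G$ no characteristic is excluded. Over a field $k$ the classes correspond to the elements of $H^1(k;Z)$, and over $\Zee$ there are one, two or four of them. Over the coordinate ring of a nodal affine cubic, a Kostant section is determined up to conjugacy by its value at $o$, but a Steinberg section is not. For $X=\g$ we make no assertion at the torsion primes, where Kostant's construction breaks down.

Theorem A rests on Theorem~\ref{main}, which computes $H^0$ and $H^1$ of the automorphism sheaf for every form of $G$ over every seminormal $\Bbbk$-scheme. We also go further over $\Cee$. As explained in \cite{FM}, a section amounts to a universal family of regular $G$-bundles on a cuspidal or nodal cubic. The problem of comparing universal bundles on a smooth cubic $E$ is raised there. In that case they can only exist over the smooth locus $\M^0$ of the moduli space, and sometimes only as bundles for a quotient of $G$.

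\begin{mainB} Let the ground field be $\Cee$.
\begin{enumerate}
\item[\rm (i)] For $X=G$ and for $X=\g$, $H^i(\M;\cA)=0$ for every $i\geq1$.
\item[\rm (ii)] Let $E$ be a smooth cubic and suppose that $G$ is not of type $A$. Up to isomorphism, any two universal $G$-bundles over $\M^0\times E$ differ by a unique translation of $E$. The same is true of universal $G_{\rm ad}$-bundles.
\end{enumerate}
\end{mainB}

Our method is to describe the automorphism sheaf by $W$-equivariant maps from the cameral cover to $H$. A torsor then yields a cocycle of $W$ with values in the endomorphisms of the coroot lattice. Local triviality of the torsor along one root divisor forces this cocycle to be a coboundary. The argument involves only the lattice, and so is insensitive to the characteristic. For the necessity in Theorem A(ii), we construct new sections whenever one of the conditions fails.

The cameral description is due to Knop \cite{Knop} and Donagi--Gaitsgory \cite{DG}, and Friedman and Morgan suggested that it should lead to another proof of their theorem. It was extended by Ng\^o \cite{Ngo} to large characteristic; see also \cite{BC}, and \cite{Wang} for groups. We prove the integral version which we need by the same strategy of reduction to codimension one. Flatness and smoothness of regular centralizers over a base were established by Bouthier--\v{C}esnavi\v{c}ius \cite{BC} and Cotner \cite{Cotner}. The explicit Steinberg sections attached to different Coxeter elements are compared in \cite[\S2.2]{Wang}.

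\subsection*{Notation and conventions}

The root system is $\Phi$, the root lattice is $Q$, and the coroot lattice is $\Lambda$. If $\Phi$ is simply laced, every root is both long and short. We fix a Borel subgroup $B=HN$ and root homomorphisms $u_\alpha$, and write $X_B$ for $B$ or $\Lie B$. Let $\tM=C\otimes\Lambda$, which is $H$ or $\h$. Its origin is written $0$, and $\pi\colon\tM\to\M$ is the restriction of $\chi$. For $U\to\M$, put $\widetilde U=U\times_\M\tM$. The group $W$ acts on $H(\widetilde U)$ by $({}^wf)(x)=w(f(w^{-1}x))$. Let $\delta_\alpha$ be the function $\alpha-1$ on $H$, or $d\alpha$ on $\h$, and let $\delta=\prod_{\alpha\in\Phi}\delta_\alpha$. Fixed loci and centralizers are scheme-theoretic. Every coroot is a closed immersion, so that
$$H^{s_\alpha}=\Ker\alpha,\qquad H^W=Z,\qquad \tM^{s_\alpha}=\{\delta_\alpha=0\}.$$
Cohomology is fppf cohomology in Sections 1--4. In Sections 5 and 6 it is \'etale cohomology unless stated otherwise.

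\section{Preliminaries}

\subsection{Regular elements}

A geometric point of $X$ is \textsl{regular} if its centralizer in $G$ has dimension $r$. These points form an open subscheme $X_{\rm reg}$. We take the following facts from the literature.

\begin{proposition}\label{known}
\begin{enumerate}
\item[\rm (i)] $\Bbbk[X]^G=\Bbbk[\tM]^W$ is a polynomial ring in $r$ variables, and the formation of $\Bbbk[X]^G$ commutes with base change.
\item[\rm (ii)] The morphism $\chi$ has a section over $\Bbbk$. If $X=G$, it may be taken to be a product of elements $u_\alpha(f)$ with $f\in\Bbbk[\M]$.
\item[\rm (iii)] Each geometric fiber of $\chi$ contains exactly one regular orbit.
\item[\rm (iv)] A geometric point of $X$ is regular if and only if its fiber in $G\times^BX_B$ is finite. \qed
\end{enumerate}
\end{proposition}

For $X=G$, see \cite{Steinberg}, and \cite{Lee} for (i). Steinberg's map $c\mapsto\prod_iu_{\alpha_i}(c_i)n_i$ is defined over $\Zee$. Its composite with $\chi$ is an isomorphism on all geometric fibers, and hence over $\Zee$. For $X=\g$, (i)--(iii) are in \cite[\S\S4.1--4.2]{BC} and \cite{CR}. The Jordan decomposition reduces (iv) to nilpotent elements, for which see \cite[\S5]{Springer} and \cite{Keny}.

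The morphism $\pi$ is a finite surjection of regular schemes, and so is flat, of degree $\#W$. For a geometric point $x$ of $\tM$, the group $Z_G(x)^0$ is reductive with root system $\Phi_x=\{\alpha:\delta_\alpha(x)=0\}$. Combining $x$ with a regular unipotent or nilpotent element for this group, we obtain a regular element $y_x\in X_B$ over $x$. Thus $Y=X_B\cap X_{\rm reg}$ is smooth and surjective over $\tM$.

\begin{lemma}\label{regular} Every section of $\chi$, over any $\Bbbk$-scheme, takes values in $X_{\rm reg}$.
\end{lemma}
\begin{proof} Along a section $d\chi$ is surjective, so it suffices to show that the smooth locus $X'$ of $\chi$ lies in $X_{\rm reg}$. Let $\mu$ be the restriction over $X'$ of $G\times^BX_B\to X\times_\M\tM$. Its source and target are smooth over $\tM$, and it is an isomorphism over the generic point of $\tM$. By Proposition~\ref{known}(iv) and Zariski's main theorem, $\mu$ is an open immersion on the regular locus. The irregular locus of $G\times^BX_B$ lies over the divisor $\delta=0$, and contains none of the irreducible fibers of $G\times^BX_B\to\tM$. It therefore has codimension at least two. So the Jacobian of $\mu$ vanishes nowhere, $\mu$ has finite fibers, and (iv) applies again.
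\end{proof}

\subsection{Units and line bundles}

A reduced ring $R$ is \textsl{seminormal} if, whenever $b^3=c^2$ in $R$, there is an $a\in R$ with $a^2=b$ and $a^3=c$. A scheme is seminormal if its affine open sets are. Normal domains are seminormal, and so are \'etale algebras over seminormal rings (\cite{GT} and a limit argument). For $R$ reduced, the units of a polynomial ring over $R$ are those of $R$. The units of a Laurent polynomial ring are, locally on $\Spec R$, products of a unit of $R$ and a monomial. We use the following theorems of Swan \cite{Swan} and Weibel \cite{Weibel}.

\begin{proposition}\label{pic} Let $R$ be reduced and let $n\geq1$.
\begin{enumerate}
\item[\rm (i)] $\Pic\Aff^n_R=\Pic R$ if and only if $R$ is seminormal.
\item[\rm (ii)] $\Pic R\oplus H^1(R;\Zee)^n$ is naturally a direct summand of $\Pic(\Gm^n)_R$, and is the whole group if and only if $R$ is seminormal.
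\item[\rm (iii)] $H^1(R;\Zee)$ is torsion free, and vanishes if $R$ is a normal domain. \qed
\end{enumerate}
\end{proposition}

In particular, if $R$ is seminormal, every line bundle on $\tM_R$ becomes trivial over an \'etale cover of $\Spec R$.

\subsection{Two lemmas on roots}

The Lie algebras of types $A$ and $C$ will be treated separately. We refer to all other $X$, including all the groups, as the \textsl{general case}.

\begin{lemma}\label{codim} In the general case, $\delta$ is nonzero on each fiber of $\tM\to\Spec\Bbbk$. If $\beta\neq\pm\alpha$, the locus $\delta_\alpha=\delta_\beta=0$ has codimension two in each fiber, except possibly when $X$ is the Lie algebra of type $G_2$ and $\alpha,\beta$ are both long.
\end{lemma}
\begin{proof} This is clear for $X=G$. For $X=\g$, $2$ is invertible, so $d\alpha\neq0$ on each fiber. Evaluating $\alpha,\beta$ on $\alpha^\vee,\beta^\vee$ gives a matrix of determinant $1$, $2$, $3$ or $4$. Thus we need only consider types $B$, $D$, $G_2$ in characteristic $3$. In types $B$ and $D$, two nonproportional vectors among the $\pm\epsilon_i\pm\epsilon_j$ and $\pm\epsilon_i$ remain independent modulo $3$. In type $G_2$, the determinant is $3$ only for roots of equal length, and two nonproportional short roots form a basis of $\Lambda^*$.
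\end{proof}

\begin{lemma}\label{cocycle} Let $w\mapsto c_w$ be a $1$-cocycle for the conjugation action of $W$ on $\End\Lambda$, and let $\alpha$ be a long root. Suppose that $\lambda\circ c_{s_\alpha}\in\Zee\alpha$ for every $\lambda\in\Lambda^*$ with $\lambda(\alpha^\vee)=0$. Then $c$ is a coboundary.
\end{lemma}
\begin{proof} As $W$ is finite, $c_w=wAw^{-1}-A$ for some $A\in\End\Lambda\otimes\Q$. For $\lambda$ as in the statement,
$$-2\lambda(A\alpha^\vee)=\lambda(c_{s_\alpha}\alpha^\vee)\in\alpha(\alpha^\vee)\Zee=2\Zee.$$
Hence $A\alpha^\vee\in\Lambda+\Q\alpha^\vee$. Subtracting a scalar from $A$, we may assume that $A\alpha^\vee\in\Lambda$. Then $Aw^{-1}\alpha^\vee=w^{-1}(A+c_w)\alpha^\vee\in\Lambda$ for all $w$. The orbit of $\alpha^\vee$ is the set of short coroots, which spans $\Lambda$. Thus $A\in\End\Lambda$.
\end{proof}

\section{The automorphism sheaf}

\subsection{The regular centralizer}

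Fix a section $\sigma$ as in Proposition~\ref{known}(ii), and let $J\to\M$ be its centralizer. Over $\Cee$, the \'etale sheaf of sections of $J$ is the sheaf $\cA$ of \cite{FM}. We recall the basic properties of $J$, following \cite{Ngo,BC}.

The morphism $G\times\M\to X_{\rm reg}$, $(g,m)\mapsto g\cdot\sigma(m)$, is a surjection of smooth $\Bbbk$-schemes with fibers of pure dimension $r$. Hence it is faithfully flat. It follows that $\chi$ is smooth on $X_{\rm reg}$ and that $J$ is flat over $\M$. Since the generic fiber of $J$ is a torus, $J$ is commutative. Any $y\in X_{\rm reg}(U)$ is fppf locally conjugate to $\sigma\chi(y)$, so its centralizer is canonically the pullback of $J$. By Lemma~\ref{regular}, for two sections $\sigma_1,\sigma_2$ over a $\Bbbk$-scheme $S$, the transporter
$$P(\sigma_1,\sigma_2)=\{g:g\cdot\sigma_1=\sigma_2\}$$
is a $J$-torsor over $\M_S$. It is trivial exactly when the sections are conjugate.

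The center $Z$ is a subgroup of $J$. If $X=G$, then $\sigma$ commutes with itself and so defines a section $\tau$ of $J$, independent of the choice of $\sigma$. If $X=\g$, we put $\tau=1$.

\begin{lemma}\label{theta} There is a $W$-equivariant homomorphism $\theta\colon\pi^*J\to H\times\tM$, which is an isomorphism where $\delta\neq0$. For a geometric point $x$ of $\tM$, it retracts $J_{\pi(x)}$ onto a subgroup $Z_x=\bigcap_{\alpha\in\Phi_x}\Ker\alpha$. Along the origin it gives a retraction $\theta_0\colon J_o\to Z$ over $\Bbbk$.
\end{lemma}
\begin{proof} The centralizer of the tautological point of $Y$ is the flat group scheme $J\times_\M Y$. It lies in $B$ generically, and hence everywhere. Compose with $B\to H$. By flatness, we may check over the generic point $x$ of $\tM$ that the result descends to $\tM$ and is $W$-equivariant. There every point of $Y$ is $N$-conjugate to $x$, and the map is the identification $J_{\pi(x)}=Z_G(x)=H$. Both claims follow.

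Where $\delta\neq0$, the tautological point $x$ of $\tM$ lies in $Y$. Its centralizer in $B$ is $H$, as one sees by filtering $N$ by height. So $\theta$ is an isomorphism there. In general $Z_x$ centralizes $y_x$, and $\theta_x$ is the identity on it. Equivariance shows that $\theta_x$ takes values in $Z_x$, and that $\theta_0$ takes values in $H^W=Z$.
\end{proof}

\subsection{Statement of the main theorem}

The objects $\M$, $o$, $J$, $\tau$ and $\theta_0$ are preserved by all automorphisms of $G$: inner automorphisms act trivially on them, and pinned automorphisms respect their construction. By \'etale descent they are defined for every form of $G$ over a $\Bbbk$-scheme. We keep the same notation for forms.

\begin{theorem}\label{main} Let $S$ be a seminormal $\Bbbk$-scheme. For any form of $G$ over $S$ and for $i=0,1$, the inclusion of $Z$ and the powers of $\tau$ induce isomorphisms
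$$H^i(\M_S;J)\cong\begin{cases}H^i(S;Z),&\text{if $X=\g$;}\\ H^i(S;Z)\times H^i(S;\Zee),&\text{if $X=G$.}\end{cases}$$
\end{theorem}

The proof is given in Section 3. The next corollary contains Theorem A(i).

\begin{corollary} In the situation of Theorem~\ref{main}, suppose that a section exists over $S$. If $X=G$, suppose also that $H^1(S;\Zee)=0$. Then the cokernel of $G(S)\to G_{\rm ad}(S)$ acts simply transitively on the set of conjugacy classes of sections.
\end{corollary}
\begin{proof} The torsor $P(\sigma_1,\sigma_2)$ is induced from a $Z$-torsor $S'\to S$. Thus there is a $Z$-equivariant morphism $g\colon S'\times_S\M_S\to G$ with $g\cdot\sigma_1=\sigma_2$. The morphism $g(\cdot,o)$ descends to an element $a\in G_{\rm ad}(S)$, and $g\,g(\cdot,o)^{-1}$ descends to an element of $G(\M_S)$ carrying $a\cdot\sigma_1$ to $\sigma_2$. This proves transitivity. For any $a$, the torsor $P(\sigma_1,a\cdot\sigma_1)$ is induced from the $Z$-torsor of lifts of $a$ to $G$. By the theorem, it is trivial if and only if $a$ lifts.
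\end{proof}

\subsection{The cameral description}

\begin{proposition}\label{cameral} In the general case, let $S$ be a $\Bbbk$-scheme and let $U\to\M_S$ be flat. Then $\theta\colon J(U)\to H(\widetilde U)^W$ is bijective.
\end{proposition}
\begin{proof} Where $\delta\neq0$, points of $\tM$ have centralizer $H$. So $W$ acts freely there and $\pi$ is a $W$-torsor. Over this locus the statement follows from Lemma~\ref{theta} by descent. By Lemma~\ref{codim}, $\delta$ is not a zero divisor on $U$, which gives injectivity.

Let $t\in H(\widetilde U)^W$. It defines a section of $J$ where $\delta\neq0$, which we must extend to $U$. Since $J$ is affine, it suffices to do so on the faithfully flat cover $U'=U\times_\M Y$. Let $y\in Y(U')$ be the tautological point and $x$ its image in $\tM$. We must find $b\in B(U')$ which centralizes $y$ and maps to $t$. Such a $b$ is unique over each open set.

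Let $\Psi$ run over the sets $\{\pm\alpha\}$, together with the set of long roots if $X$ is the Lie algebra of type $G_2$. Let $\Omega_\Psi\subseteq\tM$ be the locus where $\delta_\beta$ is invertible for all $\beta\notin\Psi$. By Lemma~\ref{codim}, the complement of $\bigcup\Omega_\Psi$ has codimension at least two in each fiber. As $U'$ is flat over $\tM_S$, functions on $U'$ extend uniquely across its preimage. So it is enough to construct $b$ over each $\Omega_\Psi$. Conjugation by $u_\beta(c)$ changes the $\beta$-coordinate of $y$ by a unit times $c\delta_\beta$, and changes no other coordinate of height at most that of $\beta$. By induction on height, we may assume that only roots in $\Psi$ occur in $y$.

Suppose that $\Psi=\{\pm\alpha\}$ with $\alpha>0$. Then $y=u_\alpha(c)x$ or $y=x+ce_\alpha$. In both cases $b=u_\alpha(c')t$ centralizes $y$ if and only if
$$c'\delta_\alpha=c(\alpha(t)-1).$$
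The reflection $s_\alpha$ is the identity on the subscheme $\delta_\alpha=0$ of $\widetilde U$. On this subscheme, $t$ therefore takes values in $H^{s_\alpha}=\Ker\alpha$. Hence $\delta_\alpha$ divides $\alpha(t)-1$, and we can solve for $c'$.

In the remaining case, $H$ and the long root groups generate $SL(3)$. The element $y$ is an upper triangular matrix with diagonal $(x_1,x_2,x_3)$, and $t=\operatorname{diag}(t_1,t_2,t_3)$. The subgroup $S_3\subseteq W$ permutes the functions $x_i$ and $t_i$ in the same way. For any function $f$ on $\widetilde U$, $f-(ij)f$ is divisible by $x_i-x_j$. So the divided differences
$$t_{1j}=\frac{t_1-t_j}{x_1-x_j},\qquad t_{123}=\frac{t_{12}-t_{13}}{x_2-x_3}$$
are regular. The matrix $b=t_1+t_{12}(y-x_1)+t_{123}(y-x_1)(y-x_2)$ commutes with $y$ and is upper triangular with diagonal $t$, as required.
\end{proof}

\section{Proof of the main theorem}

For a $J$-torsor $P$ over $\M_S$, let $P_Z$ be the $Z$-torsor over $S$ obtained from $o^*P$ by means of $\theta_0$. The construction $P\mapsto P_Z$ is left inverse to induction from $Z$. It is enough to prove the following two statements when $S=\Spec R$ is seminormal and $G$ is split.
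\begin{enumerate}
\item[(a)] Theorem~\ref{main} holds for $i=0$.
\item[(b)] If $P_Z$ is trivial, then $P$ is trivial \'etale locally on $S$.
\end{enumerate}
Indeed, both statements are \'etale local on $S$, and so then hold in general. Suppose that $P_Z$ has a section $\varepsilon$. Consider the sheaf on the \'etale site of $S$ which assigns to $S'$ the sections of $P$ over $\M_{S'}$ inducing $\varepsilon$. It is locally nonempty by (b), since a section can be adjusted by an element of $Z(S')$. By (a), it is a torsor under the trivial group if $X=\g$, and under $\Zee$ if $X=G$. This torsor induces $P$, and it is trivial if $P$ is. If $P$ is induced from a $\Zee$-torsor, we recover that torsor, because $\theta_0(\tau)=1$. This gives the theorem for $i=1$.

\subsection{The Lie algebras of types $A$ and $C$}

Here we use spectral covers, as in \cite[\S\S4.1--4.2]{FM}. For $\mathfrak{sl}(n)$, $\M$ is the space of monic polynomials $f(z)$ of degree $n$ with no term in $z^{n-1}$. For $\mathfrak{sp}(2n)$, it is the space of even monic polynomials of degree $2n$. Let $T\subseteq\M\times\Aff^1$ be defined by $f(z)=0$. Let $T'=\M$ in type $A$, and let $T'=\Spec\Bbbk[\M][z^2]/(f)$ in type $C$. Solving for the constant term of $f$ shows that $T$ and $T'$ are affine spaces.

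Multiplication by $z$ on the free $\Bbbk[\M]$-module $\Bbbk[T]$ defines a section of $\chi$. In type $C$, we use the form which assigns to $u,v$ the coefficient of $z^{2n-1}$ in $u(z)v(-z)$ modulo $f$. It is alternating and perfect, and has a symplectic basis because $1,\dots,z^{n-1}$ span a Lagrangian summand. Computing the centralizer of this section gives
$$J(U)=\Ker\bigl(\Nm\colon\Gm(T\times_\M U)\to\Gm(T'\times_\M U)\bigr).$$
The units on $T_R$ and on $T'_R$ are those of $R$. On them the norm is the $e$-th power, where $e=\deg(T/T')$ and $Z=\mu_e$. This proves (a).

A $J$-torsor $P$ gives a line bundle $L$ on $T_R$ with a trivialization of its norm, and $P$ is the sheaf of generators of $L$ of norm one. By Proposition~\ref{pic}, $L$ is trivial locally on $S$. The norm of a generator is a unit $c$ of $R$, so $P$ is induced from the $Z$-torsor of $e$-th roots of $c^{-1}$. This torsor must be $P_Z$, which proves (b).

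\subsection{The general case}

By Proposition~\ref{cameral}, $J(\M_S)=H(\tM_S)^W$. If $X=\g$, then $H(\tM_S)=H(S)$. If $X=G$, then $H(\tM_S)=H(S)\times H^0(S;\End\Lambda)$. Now $H^W=Z$ and $(\End\Lambda)^W=\Zee$, and $\theta(\tau)$ is the identity endomorphism. This proves (a).

Let $P$ be a $J$-torsor and $P_H$ the $H$-torsor over $\tM_S$ induced from $\pi^*P$ by $\theta$. There is a unique action of $W$ on $P_H$, compatible with its actions on $\tM$ and $H$, for which the local sections coming from $P$ are invariant. By Proposition~\ref{cameral} and fppf descent, the sections of $P$ are precisely the invariant sections of $P_H$.

A section $\varepsilon$ of $P_Z$ gives an invariant section of $P_H$ along the origin. By Proposition~\ref{pic}, after \'etale localization on $S$, there is a section $p$ of $P_H$. Multiplying by an element of $H(S)$, we arrange that $p(0)=\varepsilon$. Write ${}^wp=p\,c_w$, so that $c_w\in H(\tM_S)$ and $c_w(0)=1$. If $X=\g$, then $c_w=1$ and we are done.

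If $X=G$, then after shrinking $S$ the $c_w$ form a cocycle with values in $\End\Lambda$. Locally in the fppf topology of $\M_S$, $p$ is the product of an invariant section and some $f\in H(\widetilde U)$. Thus $c_w={}^wf/f$. Over the subgroup scheme $\Ker\alpha$ of $\tM_S$, on which $s_\alpha$ is the identity, this gives
$$c_{s_\alpha}=s_\alpha(f)/f=\alpha^\vee(\alpha(f))^{-1}.$$
So if $\lambda(\alpha^\vee)=0$, the character $\lambda\circ c_{s_\alpha}$ is trivial on $\Ker\alpha$. In every characteristic the character group of this group scheme is $\Lambda^*/\Zee\alpha$. Hence $\lambda\circ c_{s_\alpha}\in\Zee\alpha$. By Lemma~\ref{cocycle}, $p$ becomes invariant after multiplication by an element of $\End\Lambda$. This proves (b), and with it Theorem~\ref{main}. \qed

\section{Sections with the same value at the origin}

Call a $\Bbbk$-algebra $R$ \textsl{rigid} if any two sections over $R$ with the same value at $o$ are conjugate. Theorem A(ii) is a criterion for rigidity. The Picard group of an affine scheme depends only on its reduction, so the criterion follows from Propositions~\ref{reduced} and \ref{nilp}. In this section $G$ is split, $\sigma$ is our fixed section, and $\m$ is the ideal of $o$ in $\M$.

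\subsection{Reduced rings}

\begin{proposition}\label{reduced} A reduced $\Bbbk$-algebra $R$ is rigid if and only if $\Pic R=\Pic C_R$.
\end{proposition}

By Proposition~\ref{pic}, the condition says that $R$ is seminormal and, if $X=G$, that $H^1(R;\Zee)=0$. When it holds, Theorem~\ref{main} shows that a $J$-torsor $P$ is determined by $P_Z$, and so $R$ is rigid. The converse is the content of the next two lemmas.

\begin{lemma} A reduced $\Bbbk$-algebra which is not seminormal is not rigid.
\end{lemma}
\begin{proof} Embedding $R$ in a product of fields, we find a reduced extension $R'=R[a]$ with $a^2,a^3\in R$ and $a\notin R$. The morphism $\Spec R'\to\Spec R$ is finite and bijective, hence a homeomorphism.

Choose $\xi\in\g\otimes\Bbbk[\M]$ which infinitesimally centralizes $\sigma$, vanishes at $o$, and whose coefficients generate the unit ideal of $\Bbbk$. To do so, take a nonzero vector in the generic fiber of $\Lie J$, clear denominators, multiply by a nonzero element of $\m$ and divide by the content. Since $G$ is simply connected, the $e_\beta$, $\beta\in\Phi$, and the $u_\alpha(1)\cdot e_{-\alpha}$, $\alpha$ simple, form a basis of $\g$. Each is tangent to a homomorphism $v_j\colon\mathbb{G}_a\to G$. If the $\xi_j$ are the coordinates of $\xi$, put $g(s)=\prod_jv_j(s\xi_j)$. Then $g(s)$ equals $1$ at $o$, and $g(s)\equiv1+s\xi$ modulo $s^2$. Thus $g(s)\cdot\sigma$ is defined over $\Bbbk[s^2,s^3]$. So $\sigma'=g(a)\cdot\sigma$ is a section over $R$, with $\sigma'(o)=\sigma(o)$.

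Suppose that $\sigma'=h\cdot\sigma$ with $h\in G(\M_R)$. The proof of statement (a) in Section 3 used only that the base is reduced. Hence $g(a)=hz\tau^n$, where $z\in Z(R')$ and $n$ is a locally constant integer on $\Spec R$. Evaluation at $o$ shows that $z$ is defined over $R$. Therefore so is $g(a)$. As $a^j\in R$ for $j\geq2$, the product of $a$ with each coefficient of $\xi$ lies in $R$. Hence $a\in R$, a contradiction.
\end{proof}

\begin{lemma} If $X=G$, $R$ is seminormal and $H^1(R;\Zee)\neq0$, then $R$ is not rigid.
\end{lemma}
\begin{proof} For a scheme $S$, let $\mathcal G(S)$ be the group of $g\in G(\M_S)$ such that $g(o)$ commutes with $u=\sigma(o)$. We first find $n>0$ and a path $\gamma\in\mathcal G(\Aff^1_\Zee)$ with $\gamma(0)=1$ and $\gamma(1)=\sigma^n$. The element $u$ is unipotent. For sufficiently divisible $n$, the polynomial $u^{ns}=\sum_j\binom{ns}{j}(u-1)^j$, computed in a faithful representation, has integer coefficients. It lies in $G$ because it does so for integer $s$. Write $\sigma^n$ as a product of elements $u_\alpha(f)$, and replace each $f$ by $sf$ to obtain $\gamma_1(s)$. Then $\gamma(s)=\gamma_1(s)\,(\gamma_1(s)|_o)^{-1}u^{ns}$ is the desired path.

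For integers $a\leq b$, let $\Sigma_{a,b}$ be the affine space of tuples $(t_a,\dots,t_b)$ with sum $1$. Let $\Sigma$ be their union, on which $\Zee$ acts by shifting the indices. We construct $F\colon\Sigma\to\mathcal G$ carrying the shift to right multiplication by $\sigma^n$. On $\Sigma_{0,1}$, put $F=\gamma(t_1)$, and extend to its translates by equivariance. Suppose that $m\geq2$ and that $F$ is defined for $b-a<m$. Use coordinates $t_0$, $t_m$ and $y=(t_2,\dots,t_{m-1})$ on $\Sigma_{0,m}$. Then $F$ is known where $t_0=0$ and where $t_m=0$. Extend it by
$$F(t_0,t_m,y)=F(t_0,0,y)\,F(0,0,y)^{-1}F(0,t_m,y),$$
and then to the translates of $\Sigma_{0,m}$.

Let $S'\to S=\Spec R$ be a $\Zee$-torsor with class $\eta\neq0$. The twist of $\bigoplus_{\Zee}\scrO_S$ by $S'$ is quasi-coherent and maps onto $\scrO_S$ by summation. As $S$ is affine, $1$ lifts, and a lift is an equivariant map $S'\to\Sigma$. Let $g\in\mathcal G(S')$ be its composite with $F$. Then $g\cdot\sigma$ descends to a section $\sigma'$ over $R$ with $\sigma'(o)=\sigma(o)$. The class of $P(\sigma,\sigma')$ is the image of $n\eta$. It is nonzero by Proposition~\ref{pic}(iii) and Theorem~\ref{main}.
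\end{proof}

\subsection{Nilpotent elements}

\begin{lemma}\label{smooth} Suppose that $X$ is not a group $SL(\ell)$ with $\ell$ prime. Then $J$ is smooth over $\M_{\Bbbk[1/d_X]}$. If a prime $p$ divides $d_X$ and is not invertible in $\Bbbk$, then $J$ has a nonsmooth fiber at some geometric point $m\neq o$ of characteristic $p$.
\end{lemma}
\begin{proof} By \cite[Theorem 1.2]{Cotner}, $J/Z$ is smooth in all characteristics if $X=G$, and in good characteristics if $X=\g$. The only bad primes which are not torsion primes are $2$ in type $C$ and $3$ in type $G_2$. This gives the first statement.

For the second, by Lemma~\ref{theta} it suffices to find $x\neq0$ with $Z_x$ nonreduced. If $X=\g$, take $x\neq 0$ in $\Lie Z$, or, in type $G_2$, in the center of $\mathfrak{sl}(3)$. Then $Z_x$ is $Z$ or $\mu_3$. If $X=G$, it suffices to find a proper subset of the simple roots which is linearly dependent in $\Lambda^*/p\Lambda^*$, and to take $x$ general in the largest subtorus which they annihilate. With the numbering of \cite{Bour}, the relations are $\sum i\alpha_i$ in types $A_{n-1}$ (where $p<n$) and $B_n$, in which $\alpha_p$ does not occur; $\alpha_n$ in type $C_n$; $\alpha_{n-1}+\alpha_n$ in type $D_n$; $\alpha_1-\alpha_3+\alpha_5-\alpha_6$ in type $E_6$; and $\alpha_2+\alpha_5+\alpha_7$ in type $E_7$.
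\end{proof}

\begin{proposition}\label{nilp} A noetherian $\Bbbk$-algebra $R$ with nilradical $I$ is rigid if and only if $R/I$ is rigid and $d_XI=I$.
\end{proposition}
\begin{proof} For a section $\sigma_1$ over $R$, let $\mathcal T$ be the pullback by $\sigma_1$ of the relative tangent bundle of $X_{\rm reg}\to\M$. Let $\mathcal C$ be the cokernel of the infinitesimal action $\g\otimes R[\M]\to\mathcal T$. Counting dimensions, the support of $\mathcal C$ is the set of points where the fiber of $J$ is not smooth. Lifts of a section across an ideal $I'$ of square zero differ by elements of $\mathcal T\otimes_RI'$. Two lifts are conjugate by an element congruent to $1$ exactly when their difference vanishes in $\mathcal C\otimes_RI'$.

Suppose that $R$ is rigid. Then so is $R/I'$ for every $I'\subseteq I$. Indeed, by smoothness we can lift the common value at $o$ of two sections, and then lift each section with that value at $o$. In particular $R/I$ is rigid. If $d_XI\neq I$, we may pass to a quotient and assume that $I$ is isomorphic to a residue field of $R$, of characteristic dividing $d_X$. Take $\sigma_1=\sigma$. By Lemma~\ref{smooth}, there is a $v\in\m\mathcal T\otimes I$ with nonzero image in $\mathcal C\otimes I$. By rigidity, $\sigma+v=g\cdot\sigma$ for some $g$. Modulo $I$ we have $g=z\tau^n$ with $z\in Z(R/I)$. Since $g(o)\in J_o(R)$, the element $\tilde z=\theta_0(g(o))$ is defined, and it lifts $z$. Replacing $g$ by $g\tilde z^{-1}\tau^{-n}$, we get $g\equiv1$ modulo $I$. This contradicts the choice of $v$.

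Conversely, assume the two conditions, and let $\sigma_1(o)=\sigma_2(o)$. The sections are conjugate modulo $I$. In the situation of Lemma~\ref{smooth}, $\mathcal C$ is killed by a power of $d_X$, so $\mathcal C\otimes I^j/I^{j+1}=0$ for $j\geq1$. As $G$ is smooth, conjugacy lifts successively to each $R/I^j$, and hence to $R$.

There remains the group $SL(p)$. We may assume that $\sigma_1\equiv\sigma_2$ modulo $I$. Let $f$ be the universal characteristic polynomial. The matrices commuting with $\sigma_1$ form the algebra $A=R[\M][z]/(f)$, on which the determinant is the norm. Centralizers in $GL(p)$ are smooth, so the preceding argument gives $g\in GL(p)(\M_R)$, congruent to $1$ modulo $I$, with $g\cdot\sigma_1=\sigma_2$. The matrix $g(o)$ is a unit $u$ of $R[z]/(z-1)^p$, of determinant $u(1)^p$. Dividing $g$ by $u(1)$, we may assume that $\det g\in1+I\m$. It suffices to show that every element of $1+I\m$ is a norm from $A$.

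Let $\mathfrak n=(\m,z-1)\subseteq A$. Then $\Tr\mathfrak n\subseteq\m$ and $\Nm(1+\mathfrak n)\subseteq1+\m$. The ideal $\m$ is generated by the coefficients $e_1,\dots,e_{p-1}$ of the characteristic polynomial of $z-1$. The ideal $\Tr\mathfrak n$ contains $pe_i$, and it contains $ie_i$ by Newton's identities. So $\Tr\mathfrak n=\m$. For $v\in I^j\mathfrak n$ we have $\Nm(1+v)\equiv1+\Tr v$ modulo $I^{j+1}\m$, and successive approximation completes the proof.
\end{proof}

\section{Higher cohomology}

We now work over $\Cee$ and prove Theorem B(i). Let $\cA^{\rm an}$ be the sheaf of holomorphic sections of $J$ in the classical topology. Proposition~\ref{cameral} applies to the spectra of analytic local rings. Thus both $\cA$ and $\cA^{\rm an}$ are of the form $(\pi_*\underline H)^W$, where $\underline H$ is the sheaf of algebraic or holomorphic maps to $H$.

\subsection{The holomorphic case}

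We localize over an alcove by taking real parts, a device used for the stack $[G/G]$ by Li and Nadler \cite{LN}.

\begin{proposition}\label{analytic} $H^i(\M;\cA^{\rm an})=0$ for $i\geq1$.
\end{proposition}
\begin{proof} Write $H=\h/\Lambda$ and $\M=\h/\Gamma$, where $\Gamma$ is $W$ or $W\ltimes\Lambda$. Let $F\cong\h_\Ar/\Gamma$ be a closed chamber or alcove, with walls $F_j$ and corresponding roots $\alpha_j$. Let $\rho\colon\M\to F$ be induced by the real part. Sections of $\cA^{\rm an}$ are $\Gamma$-equivariant holomorphic maps from open subsets of $\h$ to $H$, with $\Gamma$ acting on the target through $W$. Let $\mathfrak a$ be the coherent sheaf of such maps to $\h$.

A point $v\in F$ has a basis of neighborhoods whose preimages are the Stein spaces $V=(D+\sqrt{-1}\,\h_\Ar)/\Gamma_v$, where $D$ is a small ball about $v$. The kernel and cokernel of $\mathfrak a\to\cA^{\rm an}$ are the zeroth and first equivariant direct images of the constant sheaf $\Lambda$, and so are topological objects. The tube $D+\sqrt{-1}\,\h_\Ar$ is equivariantly homeomorphic to $\h$ with a linear action of $\Gamma_v$. This makes $V$ a cone, and both sheaves are constant along its open rays. Such sheaves have no higher cohomology on $V$. Since $\mathfrak a$ has none either, neither does $\cA^{\rm an}$. Hence $R^i\rho_*$ vanishes on $\mathfrak a$ and $\cA^{\rm an}$ for $i>0$. As $\M$ is Stein, $\rho_*\mathfrak a$ is acyclic on $F$.

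A section $f$ of $\rho_*\cA^{\rm an}$ over $O\subseteq F$ restricts to a continuous map $O\to H$. Let $\mathcal E(O)$ be the group of pairs $(f,\tilde f)$, where $\tilde f\colon O\to\h$ is a continuous lift of this map. On $F_j$, $f$ takes values in $\Ker\alpha_j$, so $\alpha_j(\tilde f)$ is an integer. We claim that the resulting sequences
$$0\to\Lambda\to\mathcal E\to\rho_*\cA^{\rm an}\to0,\qquad
0\to\rho_*\mathfrak a\to\mathcal E\to\bigoplus_j\Zee_{F_j}\to0$$
are exact. This is clear for the first. For the second, consider stalks at $v$. The roots of the walls through $v$ are independent, so constant maps $\tilde f$ give surjectivity. Given $(f,\tilde f)$, there is a unique holomorphic lift of $f$ on the tube with value $\tilde f(v)$ at $v$. It is equivariant if and only if $\Gamma_v$ fixes $\tilde f(v)$, that is, if and only if $\alpha_j(\tilde f(v))=0$ for all walls through $v$. This proves the claim.

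Since $F$ and the $F_j$ are contractible, $\mathcal E$ is acyclic, and hence so is $\rho_*\cA^{\rm an}$.
\end{proof}

\subsection{Comparison with the \'etale topology}

\noindent\textbf{Proof of Theorem B(i).} By Theorem~\ref{main}, we may assume that $i\geq2$. Multiplication by $\#W$ on $\cA$ factors through $\pi_*\underline H$. The group $H^i(\tM;\Gm)$ is torsion because $\tM$ is regular \cite[Proposition 1.4]{Brauer}. Hence $H^i(\M;\cA)$ is torsion.

For $n\geq1$, let $K_n$ be the complex $\cA\xrightarrow{n}\cA$ in degrees $0$ and $1$. The morphism $n\colon J\to J$ is \'etale, so its kernel and cokernel are \'etale algebraic spaces of finite type over $\M$. The cohomology sheaves of $K_n$ are therefore constructible, and their analytifications are those of $\cA^{\rm an}\xrightarrow{n}\cA^{\rm an}$. Artin's comparison theorem and Proposition~\ref{analytic} give $\mathbb H^i(\M;K_n)=0$ for $i\geq2$. Thus every $n$ is injective on the torsion group $H^i(\M;\cA)$, which must be zero. \qed

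\section{Smooth cubics}

\subsection{Universal bundles}

Let $E$ be a complex elliptic curve. We now put $\tM=E\otimes\Lambda$ and $\M=\tM/W$. The latter is the moduli space of semistable $G$-bundles on $E$, and is a weighted projective space with one weight equal to $1$ \cite[Theorems 2.6, 2.7]{FMW}. Let $\M^0$ be its smooth locus. The preimage $\tM^0$ consists of the $x$ whose stabilizer $W_x$ is generated by reflections. It contains $0$, and its complement has codimension at least two. The fixed locus of $s_\alpha$ is $D_\alpha=\Ker(\alpha\colon\tM\to E)$.

A semistable bundle is \textsl{regular} if its automorphism group has dimension $r$. For $U\to\M^0$ \'etale, a \textsl{universal $G$-bundle} over $U\times E$ is one whose restriction to each slice is regular semistable and represents the corresponding point of $\M$. A \textsl{universal $G_{\rm ad}$-bundle} is one which is induced from a universal $G$-bundle \'etale locally on $U$. The parabolic construction \cite{FMW,FMII} provides a universal $G_{\rm ad}$-bundle over all of $\M^0\times E$.

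We use the following local description \cite[\S7]{LN}. For $x\in\tM^0$, the automorphism group $G_x$ of the associated split bundle is connected reductive, with maximal torus $H$ and Weyl group $W_x$. Analytically near $\pi(x)$, the stack of semistable bundles is isomorphic to the part of $[\Lie G_x/G_x]$ over a neighborhood of $0\in\h/W_x$. Under this isomorphism, induction of $H$-bundles corresponds to the map from $[\h/H]$. Since $H^{s_\alpha}=\Ker\alpha$, the regular centralizer of $\Lie G_x$ is the group scheme of $W_x$-equivariant maps from the cameral cover to $H$ (\cite[Theorem 11.6]{DG}, \cite[Proposition 2.4.7]{Ngo}).

It follows that the stack of regular bundles is smooth and surjective over $\M^0$, as is the scheme of isomorphisms between two universal bundles over their base. So universal $G$-bundles exist \'etale locally and are \'etale locally isomorphic. Their automorphism sheaf is $\cA=(\pi_*\underline H)^W$. Indeed, where $W$ acts freely, the Poincar\'e $H$-bundle gives this identification algebraically. It extends holomorphically by the local description, and a holomorphic rational section is regular.

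\begin{lemma}\label{Abar} The automorphism sheaf of a universal $G_{\rm ad}$-bundle is $\cA/Z$. If $H_{\rm ad}=H/Z$, it is the sheaf of $f\in(\pi_*\underline H_{\rm ad})^W$ such that $\alpha(f)=1$ on $D_\alpha$ for all $\alpha$.
\end{lemma}
\begin{proof} The obstruction to lifting an automorphism locally to $G$ is a locally constant element of $H^1(E;Z)\subseteq\tM$. Translation by this element preserves the generic $W$-orbit, so it is zero. This proves the first statement. Sections of $\cA/Z$ clearly have the stated form. Conversely, lift the germ of such an $f$ at $x$ to a map $\tilde f$ to $H$. For $x\in D_\alpha$, the germ ${}^{s_\alpha}\tilde f/\tilde f$ takes values in $Z$ and is $1$ at $x$. Since these reflections generate $W_x$, the lift is $W_x$-equivariant.
\end{proof}

\subsection{Uniqueness up to translation}

Let $t_e$ be translation by $e\in E$. If $\Xi$ is a local universal bundle, so is $t_e^*\Xi$, and $t_e^*$ induces the identity on $\cA$. The torsors $\operatorname{Isom}(\Xi,t_e^*\Xi)$ are thus canonically independent of $\Xi$. They glue, and define a homomorphism $\kappa\colon E\to H^1(\M^0;\cA)$. Theorem B(ii) is a consequence of the following.

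\begin{theorem} If $G$ is not of type $A$, both homomorphisms
$$E\xrightarrow{\kappa}H^1(\M^0;\cA)\to H^1(\M^0;\cA/Z)$$
are isomorphisms.
\end{theorem}
\begin{proof} The smooth variety $\M^0$ contains a dense affine space, so $H^1(\M^0;Z)=0$ and the second map is injective. It suffices to prove that the composite is bijective.

An $\cA/Z$-torsor $P$ gives a $W$-equivariant $H_{\rm ad}$-bundle $P_H$ on $\tM^0$, which extends uniquely to $\tM$. Its associated line bundles $L_\lambda$ define a $W$-equivariant homomorphism $\phi_P\colon Q\to\Pic\tM$. We have
$$H^2(\tM;\Cee)\cong\operatorname{Sym}^2\h^*\oplus(\textstyle\bigwedge^2\h^*)^{\oplus3}.$$
The exterior powers of $\h^*$ are pairwise nonisomorphic irreducible $W$-modules. Moreover, $\h^*$ occurs in $\operatorname{Sym}^2\h^*$ only if $2$ is an exponent of $W$, which happens only in type $A$ (see \cite{Bour}). Hence $\phi_P$ takes values in $\Pic^0\tM=\Lambda^*\otimes E$.

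Next, $\phi_{\kappa(e)}(\lambda)=\lambda\otimes e$. On the open set where $W$ acts freely, this follows by comparing the Poincar\'e bundle with its translate. The difference between the two sides is therefore a homomorphism from $E$ to the group generated by the finitely many divisors outside that set. It vanishes because $E$ is divisible. As $r\geq2$, a short root is primitive in $\Lambda^*$. Thus $\phi_{\kappa(e)}$ determines $e$, and the composite is injective.

Now let $P$ be arbitrary and let $\alpha$ be a short root. Then $D_\alpha$ is an abelian subvariety, and the kernel of $\Pic^0\tM\to\Pic^0D_\alpha$ is $\alpha\otimes E$. By Lemma~\ref{Abar}, all local sections of $P$ induce the same generator $\varepsilon_\alpha$ of $L_\alpha$ on $D_\alpha\cap\tM^0$. The isomorphism $s_\alpha^*L_\alpha\cong L_\alpha^{-1}$ trivializes $L_\alpha^2$ on all of $D_\alpha$, and this trivialization extends $\varepsilon_\alpha^2$. So $\varepsilon_\alpha$ has no zeros or poles on $D_\alpha$. Hence $\phi_P(\alpha)=\alpha\otimes e$ for some $e$. The $W$-orbit of $\alpha$ spans $Q$, so $\phi_P=\phi_{\kappa(e)}$.

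It remains to show that $P$ is trivial if $\phi_P=0$. In this case $P_H$ is a trivial bundle on the complete variety $\tM$, and a section is determined by its value at $0$. Let $p$ be the section which agrees at $0$ with some local section of $P$. It is $W$-invariant because its value at $0$ is. Locally $p=p'f$, where $p'$ is a section of $P$ and $f\in(\pi_*\underline H_{\rm ad})^W$. For any root $\alpha$, the function $\alpha(f)$ on $D_\alpha\cap\tM^0$ does not depend on $p'$. By equivariance, it takes values in the kernel of $\alpha^\vee\colon\Gm\to H_{\rm ad}$, a subgroup of $\{\pm1\}$. If $\alpha$ is long, some root takes the value $1$ on $\alpha^\vee$, so this kernel is trivial. If $\alpha$ is short, $D_\alpha\cap\tM^0$ is connected and $\alpha(f)=1$ at $0$. In both cases $\alpha(f)=1$ on $D_\alpha\cap\tM^0$. By Lemma~\ref{Abar}, $p$ is a section of $P$.
\end{proof}

\begin{remark} The restriction on the type cannot be dropped. For $SL(n)$ with $n\geq3$, the spectral cover $T$ is a $\mathbb P^{n-2}$-bundle over $E$. The norm sequence of \cite[\S4.1]{FM} then gives $H^1(\M;\cA)=\Ker(\Pic T\to\Pic\mathbb P^{n-1})\cong E\times\Zee$.
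\end{remark}

\end{document}
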